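\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Plan}{\textup{\textsc{Plan}}}
\newcommand{\Dead}{\textup{\textsc{Deadline}}}

\begin{document}
\title{A Sharp Threshold for Planning with Present Bias}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sophisticated agent knows that she is present-biased, and chooses today's action against a correct forecast of her own later behavior. This is a standard model in behavioral economics, and it assumes that the forecast can be found. We determine exactly when it can be found efficiently.

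Following Gravin, Immorlica, Lucier and Pountourakis (2016), we let the agent move through a task graph with a bias drawn each day from a distribution $\F$. She also has an ordinary discount factor $\delta$. We prove a dichotomy covering every pair $(\F,\delta)$. It is governed by one number $L(\F)$, the total variation of the marginal profit in an associated pricing problem. If $\delta L(\F)<1$, equilibrium costs are unique and backward induction converges to them geometrically. If $\delta L(\F)=1$, approximate equilibria can still be found in polynomial time. If $\delta L(\F)>1$, finding a stationary equilibrium to constant accuracy is PPAD-complete, and planning against a distant deadline is PSPACE-hard. In particular, the classical $\beta$--$\delta$ model is PPAD-complete for every fixed $\beta,\delta<1$, with a single agent in a deterministic graph. Hardness extends to undiscounted agents and, if chance moves are allowed, to every non-exponential discount function.
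\end{abstract}

\section{Introduction}

Many people know that they procrastinate, and act on that knowledge. A student starts an essay on Monday because she does not trust herself to start it on Tuesday. A tenant repairs a leaking tap because he expects that he would otherwise tolerate it for a year. Each is forecasting the behavior of a future self, who will in turn be forecasting the behavior of later selves.

Economists call such agents \emph{sophisticated} \cite{Strotz,OR}. In the usual formulation, the $\beta$--$\delta$ model \cite{PP,Laibson}, the agent discounts by $\delta$ per day and also inflates today's cost by a factor $b=1/\beta>1$. Her behavior is a stationary (Markov) equilibrium: a rule that she wants to follow today, given that she will follow it from tomorrow on. An unbiased agent finds such a rule by dynamic programming. With a bias, numerical methods often oscillate or give erratic answers, and this has troubled applied work for a quarter of a century \cite{MM,LM,EM}.

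Gravin, Immorlica, Lucier and Pountourakis \cite{GILP} proposed drawing the bias afresh each day from a distribution $\F$. Working in the task graphs of Kleinberg and Oren \cite{KO}, they used optimal pricing theory to find the worst-case cost of a \emph{naive} agent, who ignores her future bias. They closed by asking what can be said about agents who anticipate it. There are two parts to that question: what does a correct forecast achieve, and can the agent compute one?

Both answers can be read from one curve. A monopolist with unit production cost, who posts price $p$ to a buyer with value $b\sim\F$, earns
\[
R(p)=(p-1)\Pr[b>p].
\]
A short argument shows that the worst-case procrastination ratio of a sophisticated agent is exactly $1+\sup_pR(p)$. For a bias uniform on $[1,3]$ this is $3/2$, whereas the naive ratio over $n$ days is $\Theta(1.125^n)$ \cite{GILP}.

Our main result (Theorem~\ref{thm:main}) answers the second part. Let $L(\F)$ be the total variation of the marginal profit $R'$. Then the discount factor $1/L(\F)$ is a sharp threshold. Below it, equilibrium costs are unique, backward induction converges, and planning takes polynomial time. Above it, uniqueness and convergence both fail, and finding even an approximate stationary equilibrium is PPAD-complete. Predicting one's own behavior is then as hard as finding a Nash equilibrium of an arbitrary game. A deadline does not remove the difficulty: when the number of days is written in binary, approximating the result of backward induction is PSPACE-hard.

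The hard side contains the cases of most interest. A fixed bias has $L=\infty$, so the $\beta$--$\delta$ model is hard however close $\beta$ is to $1$ and however small $\delta$ is. Variability helps, but only up to a point. The threshold is $1/3$ if the bias is uniform on any interval $[1,B]$, and about $0.787$ if $b-1$ is exponentially distributed. For every biased agent with finite mean bias it is strictly less than $1$.

The obstacle to proving hardness is that the selves nearly agree. They share one cost function, and they rank all continuations from tomorrow on in the same way. Near the threshold, no single decision is sensitive enough to act as a logic gate. We show that a decision can nevertheless magnify the \emph{difference} between two forecasts by a factor approaching $\delta L(\F)$. Chaining such decisions gives an amplifier of arbitrarily high gain, from which we build gates.

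We finish with two extensions. Hardness holds without discounting, which is the case studied in \cite{KO,GILP}. Moreover, once chance moves are allowed, it holds for \emph{every} non-exponential discount function. Strotz \cite{Strotz} showed that only exponential discounting is time-consistent. Unless PPAD has polynomial-time algorithms, it is also the only discount function for which stationary planning is tractable.

\subsection{Related work}

\paragraph{Behavioral Economics}
Stationary equilibria exist in finite models if the agent may randomize \cite{JN,BHWZ}. Their irregularity and multiplicity in savings problems are well known \cite{HL,KS}. The closest algorithmic result is due to Cao and Wang \cite{CW}. For entropy-regularized agents, they prove uniqueness and convergence of policy iteration under sufficiently strong discounting, and give an example that cycles under weak discounting. Our positive result is also a contraction argument. What is new is the exact constant, and the proof that beyond it the problem is hard for all algorithms.

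\paragraph{Graphical Model}
Kleinberg, Oren and Raghavan \cite{KOR} studied sophisticated agents with a fixed bias $b$ in explicitly given acyclic graphs, where backward induction is efficient. They proved a cost ratio of $b$, and Theorem~\ref{thm:ratio} combines their induction with a pricing formula. Sophisticated planning is known to be hard under sunk-cost bias, where preferences depend on the path already taken \cite{KOR2,KORS}. We know of no earlier hardness result for finding a stationary equilibrium under present bias alone.

\paragraph{Equilibrium Computation}
Stationary equilibria of turn-based stochastic games are PPAD-hard \cite{DGZ,JMS,HN}. Those reductions design a separate payoff function for each player, which is not possible here. Gan et al.\ \cite{Gan} prove EXPTIME-hardness of exact planning when the discount factor changes with the calendar. That hardness is inherited from exact finite-horizon planning without any bias. Ours holds at constant accuracy and fixed $\delta$, where the unbiased problem is easy. The coincidence of a uniqueness threshold with a computational one resembles that for the hard-core model \cite{Weitz,Sly}.

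\paragraph{Techniques}
Reading the edges out of a node as a pricing menu, in the sense of Myerson \cite{Myerson}, is the idea of \cite{GILP}. We reduce from the \textsc{Pure-Circuit} problem of Deligkas et al.\ \cite{DFHM}. The amplifier borrows two familiar devices: differential signals from electronics, and linearization by rescaling from the approximation theory of neural networks.

\section{Model}\label{sec:model}

A \emph{task graph} is a finite directed graph $G=(V,E)$ with real edge weights $w$, in which every node has an outgoing edge. Cycles and parallel edges are allowed. A \emph{goal} $t$ is a node whose only outgoing edge is a loop of weight $0$. Each day the agent draws an independent bias $b$ from a distribution $\F$ on $[1,\infty)$ and then traverses an edge. Unless stated otherwise, her discount factor $\delta$ is a rational number in $(0,1)$. All norms are maximum norms.

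A \emph{rule} at node $v$ is a measurable map from biases to distributions over the edges leaving $v$. A \emph{plan} specifies a rule at every node. Its \emph{cost vector} is $C(v)=\E\sum_{i\ge0}\delta^iw(e_i)$, where $e_0,e_1,\dots$ is the walk that it generates from $v$.

Given a forecast $x\in\RR^V$ of continuation costs, the agent perceives the edge $e=vu$ as costing
\[
b\,w(e)+\delta x(u).
\]
The \emph{regret} of $e$ is the excess of this quantity over its minimum among the edges leaving $v$. A plan is an \emph{$\eps$-equilibrium} if each of its rules has expected regret at most $\eps$ when the forecast is the plan's own cost vector. An \emph{equilibrium} is a $0$-equilibrium.

Let $\Gamma_v^\eta(x)$ be the set of values of $\E[w(e)+\delta x(u)]$ over all rules at $v$ with expected regret at most $\eta$, and let $\Gamma_v=\Gamma^0_v$. We call $x$ \emph{$\eta$-consistent at $v$} if $x(v)\in\Gamma_v^\eta(x)$, and \emph{consistent} when $\eta=0$. The cost vectors of $\eps$-equilibria are exactly the vectors that are $\eps$-consistent at every node.

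\begin{definition}[Planning Problems]
Fix $\F$ and $\delta$. Both problems take a task graph with rational weights in $[0,1]$.
\begin{itemize}
\item $\eps$-\Plan: output a vector within $\eps$ of the cost vector of some $\eps$-equilibrium.
\item $\eps$-\Dead: given also rational terminal penalties $x^0\in[0,1]^V$ and an integer $n$ in binary, output a vector within $\eps$ of $x^n$, for some sequence satisfying the backward induction $x^{i+1}(v)\in\Gamma_v(x^i)$.
\end{itemize}
\end{definition}

Since we ask only for costs, our lower bounds apply to any description of a plan from which its transition probabilities can be computed. Our algorithms also produce the plan.

\begin{definition}[Profit Variation]
Let $R(p)=(p-1)\Pr[b>p]$ for $p\in\RR$. Call $\F$ \emph{smooth} if it has a density on $(1,\infty)$; an atom at $1$ is allowed. For smooth $\F$, let
\begin{equation}\label{eq:L}
L(\F)=\sup\sum_{j=0}^{k}|\mu_j-\mu_{j+1}|,\qquad \mu_0=1,\quad \mu_j=R'(p_j)\ \ (1\le j\le k),\quad \mu_{k+1}=0.
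\end{equation}
The supremum is over all $k\ge0$ and all points $1<p_1<\dots<p_k$ at which $R$ is differentiable. If $\F$ is not smooth, let $L(\F)=\infty$.
\end{definition}

\begin{theorem}\label{thm:main}
Fix $\F$ and $\delta$, and write $L=L(\F)$.
\begin{enumerate}
\item If $\delta L<1$, all equilibria of a graph have the same cost vector, and backward induction converges to it at rate $\delta L$. The problem $\eps$-\Plan\ can be solved in time polynomial in the input size and $\log(1/\eps)$.
\item If $\delta L=1$, then $\eps$-\Plan\ can be solved in time polynomial in the input size and $1/\eps$.
\item If $\delta L>1$, there is a constant $\eps>0$ for which $\eps$-\Plan\ is PPAD-complete and $\eps$-\Dead\ is PSPACE-hard. Equilibrium costs need not be unique, and backward induction need not converge.
\end{enumerate}
\end{theorem}

\paragraph{Remark}
The running times assume that the distribution function of $\F$ can be evaluated at rational points in time polynomial in the input length and the number of bits requested. Part 3 assumes nothing about $\F$. Its graphs have bounded out-degree, which is two when $\F$ is not smooth.

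We will use one continuity property several times.

\begin{lemma}\label{lem:closed}
Suppose $y^n\in\Gamma_v^{\eta_n}(x^n)$ under weights $w^n$, and $(w^n,x^n,y^n,\eta_n)\to(w,x,y,0)$. Then $y\in\Gamma_v(x)$ under weights $w$.
\end{lemma}

\begin{proof}
Let $\sigma^n_e(b)$ be the probability that the $n$th witnessing rule picks $e$. Rules form a bounded closed convex set in a finite product of copies of $L^2(\F)$. Hence a subsequence converges weakly to a rule $\sigma$, whose value under $(w,x)$ is $y$. As functions of $b$, the truncated regrets $\min(1,\mathrm{regret}^n_e)$ converge pointwise, and so in $L^2(\F)$. Therefore $\sum_e\E[\sigma_e\min(1,\mathrm{regret}_e)]\le\lim\eta_n=0$.
\end{proof}

Each $\Gamma_v(x)$ is nonempty and convex, so the lemma and Kakutani's theorem show that equilibria exist.

\section{Examples}

The first example shows why the forecast is a fixed-point problem. The other two show the effects that we later use to simulate circuits.

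\subsection{Tenants Repairing a Tap}
A tenant can repair a tap at cost $1$, or endure it for another day at cost $3/10$. Let $b=2$ and $\delta=9/10$. If he expects to repair it tomorrow, waiting appears to cost $1.5<2$, so he waits. If he expects never to repair it, waiting appears to cost $3.3>2$, so he repairs it. Each forecast refutes itself. In equilibrium he repairs it with probability $13/63$ each day, and his cost is $14/9$.

\subsection{Students Facing a Late Penalty}
A student with bias uniform on $[1,3]$ can finish today at cost $1$, or postpone at a discounted cost $p\in[1,3]$. She postpones when $b>p$, so her expected cost is
\[
1+R(p)=1+(p-1)(3-p)/2.
\]
Raising $p$ from $2$ to $3$ \emph{lowers} this from $3/2$ to $1$. That a worse future can help a sophisticated agent is well known \cite{OR,KOR}. We use the effect as a negation.

\subsection{Runners Revising a Forecast}
A runner with the same bias distribution can train at cost $1$ or rest for free. The discounted continuation costs are $c_0$ and $c_1$, so her expected cost is $1+c_0+R(c_1-c_0)$. When $c_1-c_0$ is just below $3$, the partial derivatives are nearly $2$ and $-1$. Opposite errors of size $\theta$ in her two forecasts for tomorrow thus produce an error of nearly $3\delta\theta$ today. This is the source of the threshold $\delta=1/3$.

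\section{The Profit Curve}

We first express the cost of a single decision through $R$. The height of the curve then bounds the procrastination ratio, and the variation of its slope bounds the sensitivity to forecasts.

\subsection{The Cost of a Menu}

View an edge $e=vu$ as an \emph{option} $(w,c)=(w(e),\delta x(u))$. Call $r$ \emph{a profit at $p$} if it lies between $R(p)$ and $(p-1)\Pr[b\ge p]$. Then $r\ge R(p)$, with equality unless $p$ is an atom larger than $1$. The number $p-1-r$ equals $p-1$ times a number between $\Pr[b<p]$ and $\Pr[b\le p]$. It is therefore zero for $p\le1$ and nondecreasing in $p$. In particular,
\begin{equation}\label{eq:mono}
r\ge R(p)-(p-q)\qquad\text{whenever $q\le p$ and $r$ is a profit at $q$.}
\end{equation}

\begin{lemma}\label{lem:price}
Let $(w_0,c_0),\dots,(w_k,c_k)$, with $w_0>\dots>w_k$, be the pieces of the lower envelope of the lines $b\mapsto bw+c$ at $v$, taken over all $b\in\RR$. Put $\Delta_i=w_{i-1}-w_i$, and let $p_i=(c_i-c_{i-1})/\Delta_i$ be the breakpoints. Every element of $\Gamma_v(x)$ has the form
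\[
w_0+c_0+\sum_{i=1}^k\Delta_ir_i,\qquad\text{where $r_i$ is a profit at $p_i$.}
\]
\end{lemma}

\begin{proof}
As $b$ passes $p_i$, the choice moves from option $i-1$ to option $i$, and the true cost $w+c$ changes by $\Delta_i(p_i-1)$. Any option that is optimal at $b=p_i$ is a convex combination of these two. Take expectations.
\end{proof}

Let $d(v)$ be the least discounted cost of a walk from $v$.

\begin{theorem}\label{thm:ratio}
Let $\rho=1+\sup_pR(p)$. With nonnegative weights, every equilibrium has $C(v)\le\rho\,d(v)$, and no smaller factor suffices. The same holds for $\delta=1$ in the layered task graphs of \cite{GILP}.
\end{theorem}

\begin{proof}
For the upper bound assume $\rho<\infty$. The expression in Lemma~\ref{lem:price} equals $w_k+c_0+\sum_i\Delta_i(1+r_i)$, and $1+r_i\le\min(p_i,\rho)$. Use the first bound for $i\le j$ and the second for $i>j$. This gives at most $w_k+c_j+\rho(w_j-w_k)\le\rho w_j+c_j$. The minimum over $j$ is the value of the envelope at $\rho$, so
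\begin{equation}\label{eq:rho}
\max\Gamma_v(x)\le\min_{e=vu}\big(\rho\,w(e)+\delta x(u)\big).
\end{equation}
Apply this with $x=C$ repeatedly along a cheapest walk. For tightness, the options $(1,0)$ and $(0,p)$ with $p\ge1$ give $d=1$ and $C\ge1+R(p)$.
\end{proof}

\subsection{Planning Below the Threshold}

If $\F$ is smooth, Lemma~\ref{lem:price} shows that $\Gamma_v(x)$ is a single number $T(x)_v$. The map $T$ is continuous by Lemma~\ref{lem:closed}, and $R$ is locally absolutely continuous on $\RR$.

\begin{lemma}\label{lem:lip}
If $L(\F)<\infty$, then $\|T(x)-T(x')\|\le\delta L(\F)\|x-x'\|$.
\end{lemma}

\begin{proof}
We show that the cost of a menu is $L(\F)$-Lipschitz in the vector $c$. Among options of equal weight only the least $c$ matters, and taking a minimum is $1$-Lipschitz. So assume that the weights are distinct. Move $c$ along a segment with velocity $\dot c$. By continuity, we may assume that the coordinates of $\dot c$ are distinct.

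The crossing point of any two lines is then a nonconstant affine function of time. The segment splits into finitely many intervals on each of which the envelope uses the same options. On such an interval the cost is absolutely continuous by Lemma~\ref{lem:price}, and almost everywhere its derivative is
\[
\dot c_0+\sum_{i=1}^kR'(p_i)(\dot c_i-\dot c_{i-1})=\sum_{i=0}^k(\mu_i-\mu_{i+1})\dot c_i,
\]
with $\mu_i$ as in \eqref{eq:L}. Breakpoints below $1$ have $\mu_i=1$ and add nothing to the variation. So the derivative is at most $L(\F)\|\dot c\|$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts 1 and 2]
Let $H=1/(1-\delta)$ and $\eta=\eps/(2H)$. The map $T$ preserves $[0,H]^V$, and its fixed points are the equilibrium cost vectors.

Suppose $\|T(x)-x\|\le\eta$, and let $C$ be the cost vector of a plan that always picks an edge of zero regret against $x$. Then $\|C-x\|\le\delta\|C-x\|+\eta$, so $\|C-x\|\le\eps/2$. The regret of this plan against $C$ is therefore at most $\eps$, and $x$ solves $\eps$-\Plan.

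If $\delta L<1$, then $T$ is a contraction. This gives uniqueness and convergence, and $O(\log(H/\eta)/(1-\delta L))$ iterations find a suitable $x$. If $\delta L=1$, iterate the contraction $(1-\theta)T$ with $\theta=\eta/(2H)$. After $O(\theta^{-1}\log(H/\eta))$ iterations its residual is at most $\eta/2$, so that of $T$ is at most $\eta$.

Lemma~\ref{lem:price} evaluates $T$ with $O(|E|)$ evaluations of $R$. For a contraction with factor $\lambda$, a rounding error $\xi$ per iteration accumulates to at most $\xi/(1-\lambda)$. Polynomially many bits therefore suffice.
\end{proof}

The proof is unchanged if edges lead to random nodes. We list $L$ for some distributions.
\begin{enumerate}
\item A fixed bias $b>1$, or any distribution with an atom above $1$, has $L=\infty$.
\item For the uniform distribution on $[1,B]$, the slope $R'$ falls from $1$ to $-1$ and then jumps to $0$. So $L=3$ for every $B>1$.
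\item If $b-1$ is exponential, with any mean, $R'$ falls to $-e^{-2}$ and then rises to $0$. So $L=1+2e^{-2}$.
\item For the equal-revenue distribution $\Pr[b>p]=1/p$, we have $R'=p^{-2}$ and $L=1$. Planning is tractable for every $\delta<1$.
\item Suppose $\F$ has finite mean and $\Pr[b>1]>0$. Then $R$ is positive somewhere and tends to $0$. Either $\F$ is not smooth or $R'(p)<0$ for some $p$, and in both cases $L>1$.
\end{enumerate}

\section{Planning Above the Threshold}\label{sec:hard}

Throughout this section $\delta L(\F)>1$. We construct a fixed graph that acts as a logic gate, and then connect copies of it. Sections~\ref{sec:switch}--\ref{sec:smooth} also allow $\delta=1$. We use arbitrary real weights and normalize them at the end.

\subsection{Switches}\label{sec:switch}

A \emph{gadget} is a finite acyclic weighted graph whose sinks are its \emph{inputs} and the goal $t$. It has an \emph{output} node with no incoming edges. A \emph{state} is an assignment of values with $x(t)=0$ that is consistent at every node other than the sinks. The agent walks from the output toward the inputs, while information about costs flows the other way.

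A \emph{constant node} has a single edge, to $t$, and can be given any value. No other edges will enter $t$. We use three elementary operations.
\begin{itemize}
\item A node with edges of weight $0$ to nodes of values $z,z'$ has value $\delta\min(z,z')$. With a constant node, this gives $\min(\delta z,\kappa)$ for any $\kappa$.
\item \emph{Raising} a node by $\kappa\in\RR$ means adding $\kappa$ to all its outgoing weights. This leaves regrets at that node unchanged and adds $\kappa$ to its value.
\item Multiplying all weights and inputs by $\Delta>0$ multiplies all values by $\Delta$.
\end{itemize}

\begin{definition}[Switch]
Let $a\in\{-1,0\}$. An \emph{$a$-switch} is a gadget with two inputs such that, in every state, the smaller input value $m$ and the output value $y$ satisfy:
\begin{enumerate}
\item[(S1)] $\min(m,-3)<y<3$;
\item[(S2)] if $-3\le m\le a$, then $y>1$;
\item[(S3)] if $a+1\le m\le3$, then $y<-1$.
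\end{enumerate}
\end{definition}

Conditions (S2) and (S3) describe the gate. Condition (S1) applies to all real inputs, and will exclude equilibria outside the range where the gate works.

\begin{theorem}\label{thm:switch}
If $\delta\in(0,1]$ and $\delta L(\F)>1$, there is an $a$-switch for each $a\in\{-1,0\}$. All its paths from the output to an input have the same length, and every node other than $t$ and the constant nodes lies on such a path.
\end{theorem}

We prove this in the next two subsections. The statement about paths can be read directly from the constructions.

\subsection{Distributions Without a Density}\label{sec:singular}

\begin{proof}[Proof of Theorem~\ref{thm:switch} when $\F$ is not smooth]
The distribution function fails to be Lipschitz on some compact subinterval of $(1,\infty)$. Moreover,
\[
J:=R(p)-R(p+h)\ge(p-1)\Pr[p<b\le p+h]-h .
\]
So we can choose $p>1$ and $h>0$ with $J/h$ as large as we like. By increasing $h$ slightly, we can also ensure that $p+h$ is not an atom. Put $\Delta=\delta^3/(2h)$, and take $J/h$ large enough that $\delta\Delta J\ge7$.

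The switch is a chain of four nodes. The first two have values
\[
y_1=\delta(m-a),\qquad y_2=\min(\delta y_1,\delta^2/2)=\delta^2z,\qquad\text{where } z=\min(m-a,\tfrac12).
\]
The third has options $(\Delta,-\Delta p)$ and $(0,\delta y_2)$, and is raised by $\omega=\Delta(p-1-R(p+h))-2/\delta$. Its breakpoint is $q=p+2hz$. By Lemma~\ref{lem:price}, its value is
\[
y_3=\Delta\big(r-R(p+h)\big)-2/\delta
\]
for some profit $r$ at $q$. The output is $y=\min(\delta y_3,2)$.

If $m\ge a+1$, then $q=p+h$ and $y=-2$, which gives (S3). If $z\ge0$, then $r\ge R(p+h)-h$ by \eqref{eq:mono}, so $y\ge-5/2$. If $z\le0$, then $r\ge R(p)+2hz$ by \eqref{eq:mono}, so
\[
\delta y_3\ge\delta\Delta J+\delta^4z-2\ge5+z\ge5+m .
\]
These bounds give (S1) and (S2).
\end{proof}

\subsection{Distributions With a Density}\label{sec:smooth}

When $\F$ is smooth, the output of any gadget is a continuous function of its inputs. Call a function $\RR\to\RR$ \emph{attainable} if it is a locally uniform limit of functions computed by one-input gadgets. The next lemma is where the exact threshold enters.

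\begin{lemma}[Amplification]\label{lem:amp}
The function $z\mapsto Kz$ is attainable for arbitrarily large $K$.
\end{lemma}

\begin{proof}
Choose $p_1,\dots,p_k$ so that the sum in \eqref{eq:L} exceeds $1/\delta$. The numbers $\mu_j-\mu_{j+1}$ add up to $1$. So the negative ones add up to some $-N<0$, the others add up to $1+N$, and $\lambda:=\delta(1+2N)>1$.

We claim that if $f$ and $g$ are attainable, so is $\delta((1+N)f-Ng)$. It suffices to treat $f,g$ that are computed by gadgets. Let $\xi_j=f$ if $\mu_j\ge\mu_{j+1}$, and $\xi_j=g$ otherwise. Create a node with edges numbered $j=0,\dots,k$. Edge $j$ has weight $(k-j)\Delta$. It leads to the output of its own copy of the gadget for $\xi_j$, and that output is raised by $\Delta(p_1+\dots+p_j)/\delta$. All copies share one input. Raising the copies, instead of inserting extra nodes, avoids losing another factor of $\delta$.

The lines of options $j-1$ and $j$ cross at
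\[
q_j=p_j+\delta(\xi_j-\xi_{j-1})/\Delta .
\]
On a compact set of inputs and for large $\Delta$, the $q_j$ are increasing, so every option is on the envelope. By Lemma~\ref{lem:price} and differentiability at the $p_j$, the value of the new node is
\[
k\Delta+\delta\xi_0+\Delta\sum_{j=1}^kR(q_j)
=\Delta\Big(k+\sum_{j=1}^kR(p_j)\Big)+\delta\sum_{j=0}^k(\mu_j-\mu_{j+1})\xi_j+o(1),
\]
uniformly as $\Delta\to\infty$. Raising the node to cancel the first term proves the claim.

Start from $(f,g)=(\delta z,0)$ and repeatedly apply
\[
(f,g)\mapsto\big(\delta((1+N)f-Ng),\ \delta((1+N)g-Nf)\big).
\]
Each round multiplies $f-g$ by $\lambda$ and $f+g$ by $\delta$. After $n$ rounds, $f(z)=\frac\delta2(\lambda^n+\delta^n)z$. In the approximating gadgets, every path from the output to the input has $n+1$ edges.
\end{proof}

The amplifier is accurate only on a bounded range. Taking a minimum bounds its input from above, but we have no operation that takes a maximum. We obtain one from a negation whose behavior is controlled on all negative inputs.

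\begin{lemma}[Negation]\label{lem:neg}
There is a node with one edge to an input $z$, and all other edges to constant nodes, whose value $I(z)$ has the following properties: $I(0)=0$, $I'(0)=-\nu<0$, and $I(z)-\delta z$ is nonincreasing for $z\le0$.
\end{lemma}

\begin{proof}
\textbf{Case 1: $R'(p)<0$ for some $p>1$.} Use the options $(1,-p)$ and $(0,\delta z)$, and raise the node by $p-1-R(p)$. Then $I(z)=R(p+\delta z)-R(p)$, and \eqref{eq:mono} gives the monotonicity.

\textbf{Case 2: $R'\ge0$ wherever it exists.} Then $R$ is nondecreasing, and $R'\le1$ by \eqref{eq:mono}. If $R'$ were nonincreasing on its domain in $(1,\infty)$, every sum in \eqref{eq:L} would equal $1$. So there are $1<p<p'$ with $R'(p)<R'(p')$. Use the options $(2,-p)$, $(1,\delta z)$ and $(0,p')$. After raising the node suitably, we have for $2\delta z<p'-p$ that
\[
I(z)=R(p+\delta z)-R(p)+R(p'-\delta z)-R(p').
\]
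Thus $I'(0)<0$. Both $R(p+\delta z)-\delta z$ and $R(p'-\delta z)$ are nonincreasing in $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:switch} when $\F$ is smooth]
Take $K$ from Lemma~\ref{lem:amp} so large that $\tau:=2/(\nu\delta^4K)\le1/2$. Fix a gadget computing a function $A$ with $|A(z)-Kz|\le1/2$ for $|z|\le\nu\delta^3\tau$. Let $W$ be the sum of the absolute values of its weights. Since $A(z)$ is the expected discounted cost of a path ending in the value $z$ or $0$,
\begin{equation}\label{eq:A}
A(z)\ge\min(z,0)-W\qquad\text{for all }z.
\end{equation}
Put $M=W+4$ and $s=m-a-\frac12$. With a scale $\Delta$ to be chosen last, form the chain
\begin{gather*}
y_1=\delta s,\qquad y_2=\min(\delta y_1,\delta^2\tau),\qquad y_3=\Delta I(y_2/\Delta),\\
y_4=\min(\delta y_3,\nu\delta^3\tau),\qquad y=\min(\delta A(y_4),2).
\end{gather*}

\textbf{Inputs with $s\ge-M$.} Here $y_2$ lies in a fixed compact interval, so $y_3\to-\nu y_2$ uniformly as $\Delta\to\infty$. Hence $y_4\to-\nu\delta^3[s]$ uniformly, where $[s]$ is the point of $[-\tau,\tau]$ nearest to $s$. By the choice and continuity of $A$, for all large $\Delta$ we have
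\[
\big|y+2[s]/\tau\big|<1\qquad\text{for all }s\ge-M,
\]
and also $y_3>0$ at $s=-M$. Fix such a $\Delta$. The range $s\ge-M$ includes all $m\ge-3$. Since $\tau\le1/2$, we obtain (S2) and (S3), as well as (S1) on this range.

\textbf{Inputs with $s<-M$.} Compare with $s=-M$. The monotonicity in Lemma~\ref{lem:neg} gives $y_3\ge\delta^3(s+M)\ge s+M$, and so $y_4\ge s+M$. By \eqref{eq:A},
\[
y\ge s+M-W=s+4>m.
\]
This completes (S1).
\end{proof}

\subsection{Stationary Plans}\label{sec:ppad}

We first check that switches tolerate small errors.

\begin{lemma}\label{lem:robust}
For every switch and every $X\ge3$ there is $\eta\in(0,1/4)$ with the following property. Change each weight by at most $\eta$, and take any $\eta$-consistent state with inputs in $[-X,X]$. Then (S1) holds, and (S2) and (S3) hold with the conclusions $y>1+2\eta$ and $y<-1-2\eta$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $\eta\to0$ that all violate the same inequality. Their values are bounded because the gadget is acyclic. By Lemma~\ref{lem:closed}, a subsequence converges to a state of the original switch. The hypotheses in (S1)--(S3) are closed and the conclusions are strict, so this state violates one of them.
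\end{proof}

An instance of \textsc{Pure-Circuit} is a set of variables, each the output of exactly one gate. Cycles are allowed. A solution gives each variable a value in $\{0,1,\bot\}$ subject to the following constraints.
\begin{itemize}
\item A NOR gate has two inputs and one output. If both inputs are $0$, the output is $1$. If either input is $1$, the output is $0$.
\item A PURIFY gate has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.
\end{itemize}

\begin{theorem}[\cite{DFHM}]\label{thm:pc}
\textsc{Pure-Circuit} is PPAD-complete.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3, for stationary plans]
\textbf{The reduction.} Fix a $0$-switch and a $(-1)$-switch. Let $B\ge3$ be an integer exceeding all their absolute weights by at least $1$, and let $X=B/(1-\delta)$. Take a rational $\eta$ that satisfies Lemma~\ref{lem:robust} for both, and round their weights to rationals within $\eta$.

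Create one node for each variable. Realize a NOR gate by a $0$-switch. For a PURIFY gate with input $u$, and for each $a\in\{-1,0\}$, attach both inputs of an $a$-switch to $u$. Attach both inputs of a further $0$-switch to its output. The two final outputs are the output variables of the gate. All switches share the goal $t$. Every cost in this graph lies in $[-X,X]$.

To normalize, add $B$ to every weight, including that of the loop at $t$. This adds $X$ to all costs and changes no regret. Replace that loop by an edge of weight $X$ to a new goal, and divide all weights by $2X$. The weights now lie in $[0,1]$. Take $\eps=\eta/(2X)$. A solution of $\eps$-\Plan\ then gives a vector $\hat x$ within $\eta$ of a vector $x$ that is $\eta$-consistent throughout the unnormalized graph.

\textbf{Correctness.} Let $y^*$ be the least value of $x$ at a switch output. Every switch input is a switch output, so (S1) gives $y^*>\min(y^*,-3)$. Hence all switch outputs lie in $(-3,3)$.

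Decode a variable $u$ as $1$ if $\hat x(u)\le-1-\eta$, as $0$ if $\hat x(u)\ge1+\eta$, and as $\bot$ otherwise. A decoded $1$ has $x(u)\le-1$, and any variable with $x(u)<-1-2\eta$ is decoded as $1$. The symmetric statements hold for $0$. Lemma~\ref{lem:robust} now gives the NOR constraints.

Branch $a$ of a PURIFY gate is decoded as $1$ if $x(u)\le a$, and as $0$ if $x(u)\ge a+1$. So both branches copy a Boolean input. Also, branch $0$ is Boolean if $x(u)\le0$, and branch $-1$ is Boolean if $x(u)\ge0$. This proves PPAD-hardness.

\textbf{Membership.} Fix any rational $\eps\in(0,1)$, and put $H=1/(1-\delta)$ and $\theta=\eps/(6H^2)$. Discretizing the quantiles of $\F$ gives fixed rationals $b_1,\dots,b_n$ and a uniformly distributed index $j$, coupled with $b$, such that $\Pr[|b-b_j|>\theta]\le\theta$.

Given $x\in[0,H]^V$, let type $j$ pick each edge $e$ with probability proportional to $\max(0,\theta-\mathrm{regret}_e(b_j))$. Let $\widetilde T(x)_v$ be the resulting mean of $w(e)+\delta x(u)$, averaged over $j$. Each normalizing sum is at least $\theta$. So $\widetilde T$ is a polynomial-time computable self-map of the cube with a polynomial Lipschitz constant. For such maps, finding $x$ with $\|\widetilde T(x)-x\|\le\theta$ is in PPAD \cite{EY}.

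Consider the plan that draws $j$ given $b$, imitates type $j$ if $|b-b_j|\le\theta$, and otherwise picks an edge of zero regret against $x$. Its regret against $x$ is at most $2\theta$. Its one-step value is within $\theta+\theta H\le2\theta H$ of $x$, so its cost vector is within $2\theta H^2$ of $x$. Its regret against its own costs is at most $2\theta+4\theta H^2\le\eps$. Thus $x$ is a solution.

\textbf{Multiplicity.} Join two $0$-switches so that the output of each supplies both inputs of the other. Apply Kakutani's theorem to $\Gamma$ on $[-X,X]^V$, with the first output projected onto $[1,3]$ and the second onto $[-3,-1]$. At a fixed point, (S1)--(S3) show that both projections are inactive, so it is an equilibrium cost vector. Exchanging the two intervals gives a different one.
\end{proof}

\subsection{Distant Deadlines}\label{sec:deadline}

\begin{proof}[Proof of the rest of Theorem~\ref{thm:main}]
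In a \emph{NOR network}, every bit is replaced in each round by the NOR of two specified, possibly equal, bits. Predicting a bit after a number of rounds given in binary is PSPACE-hard, by the following standard argument. Store each bit of the configuration of a polynomial-space machine together with its negation. One step of the machine is then a layered circuit of AND and OR gates. Replace each layer by two layers of NOR gates, and identify the last layer with the first. Each trip around this ring simulates one step.

Replace every gate of such a network by a $0$-switch, rounded as in Section~\ref{sec:ppad}. Give an output node the terminal penalty $-2$ if its bit starts at $1$, and $2$ otherwise. Give each constant node the weight of its edge, and all other nodes $0$. The goal and the constant nodes then keep their values in every $x^i$.

Let $h(v)$ be the distance from a node $v$ to the inputs of its switch, and let $h^*$ be this distance for the output. By Theorem~\ref{thm:switch}, for every $i$ the values $x^{i+h(v)}(v)$ and the constants form a state of the rounded switch. Apply Lemma~\ref{lem:robust} inductively. At each output, $x^{jh^*}$ lies in $(-3,-1)$ if the bit is $1$ after $j$ rounds, and in $(1,3)$ otherwise. This holds however ties are broken.

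Normalize as before, shifting and scaling the penalties along with the costs. Then $\eps$-\Dead\ with $\eps<1/(2X)$ reveals the bit. Finally, a single switch feeding itself alternates between the two intervals forever, so backward induction need not converge.
\end{proof}

\section{Other Time Preferences}

We show that hardness depends neither on $\delta<1$ nor on the quasi-hyperbolic form.

\subsection{No Discounting}

Let $\delta=1$, as in \cite{KO,GILP}. For $\eps$-\Plan\ we now require a goal $t$ that is reachable from every node, positive weights on all edges except its loop, and a plan with finite costs.

\begin{theorem}
Let $\delta=1$, and let $\F$ have finite mean and $\Pr[b>1]>0$. Then equilibria exist. For some constant $\eps>0$, $\eps$-\Plan\ is PPAD-hard and $\eps$-\Dead\ is PSPACE-hard.
\end{theorem}

\begin{proof}
Here $\rho<\infty$, and by \eqref{eq:rho} the correspondence $\Gamma$ preserves $\prod_v[0,\rho\,d(v)]$. Take a Kakutani fixed point. Its plan has no recurrent class avoiding $t$, since averaging the consistency equations over such a class would make the mean weight zero. So the fixed point is the plan's cost vector.

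We have $L(\F)>1$, so switches exist. The argument of Section~\ref{sec:deadline} applies with a simpler normalization: add $B$ to all weights and penalties, which adds $(n+1)B$ to $x^n$, and divide by $2B$.

For stationary plans we must make the weights positive in another way. Let $\ell(v)$ be the least weight leaving $v$. We first arrange that $\ell$ has a positive sum over the non-input nodes of every path from the output of a switch to an input. Every such path visits the node with value $y_3$. In Section~\ref{sec:singular}, this node has $\ell=\omega\ge\Delta J-2$. In Section~\ref{sec:smooth}, Case 1 of Lemma~\ref{lem:neg} applies, and the node has $\ell=\Delta(p-1)\Pr[b\le p]$. This probability is positive because $R'(p)<0$. In both constructions we can make this term arbitrarily large without changing the other terms.

Choose $\theta>0$ so small that the sums of $\ell-\theta$ are still positive. For an internal nonconstant node $v$, let $\phi(v)$ be the least sum of $\ell-\theta$ along a path from $v$ to an input. Put $\phi=0$ at the inputs and the output, and take $\phi$ very large at the constant nodes. Then
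\[
\phi(v)\le\ell(v)-\theta+\phi(u)
\]
for every edge $e=vu$ with $u\ne t$. Subdivide each such edge into two, with weights
\[
w(e)-\ell(v)+\theta/2\qquad\text{and}\qquad\ell(v)-\theta/2+\phi(u)-\phi(v).
\]
Both are positive. Subtract $\phi(v)$ from the edge of each constant node $v$. Under the substitution $x\mapsto x-\phi$, all perceived costs at a node change by the same amount, and all true costs at $v$ change by $-\phi(v)$. So the new gadget is again a switch, and only its edges into $t$ can have nonpositive weight.

Let $X\ge3$ be an integer exceeding all its absolute weights by at least $1$. Take $\eta$ from Lemma~\ref{lem:robust}, and round the weights so as to preserve positivity and equalities. Build the graph of Section~\ref{sec:ppad}. Add $X$ to the edges from the constant nodes to $t$, which adds $X$ to every cost except at $t$, and scale the weights into $[0,1]$.

It remains to check that, before this shift and scaling, the switch outputs of an $\eta$-equilibrium lie in $[-X,X]$. They are at least $-X$ because the shifted costs are nonnegative. Each output node has two edges of equal weight, one of which starts a forced path to $t$ of cost at most $2+3\eta$. So its value is at most $2+4\eta<3$. The correctness proof of Section~\ref{sec:ppad} now applies.
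\end{proof}

\subsection{General Discount Functions}

Let $D:\{0,1,\dots\}\to[0,1]$ satisfy $D(0)=1$; an example is the hyperbolic function $1/(1+i)$. Consider a finite Markov decision process with costs in $[-1,1]$ that ends almost surely under every policy. The agent values an action at $\E\sum_iD(i)w_i$, where $w_i$ is the cost $i$ days later if her future selves follow a given stationary randomized policy. The policy is an $\eps$-equilibrium if its expected regret is at most $\eps$ at every state. When $D(i)=\delta^i$, linear programming finds an equilibrium.

\begin{theorem}
If $D$ is not of the form $D(i)=\delta^i$, then finding an $\eps$-equilibrium is PPAD-hard for some constant $\eps>0$.
\end{theorem}

\begin{proof}
There is $k\ge1$ with $\gamma:=D(k+1)-D(1)D(k)\ne0$. Let $S=4/|\gamma|+2$, and fix a rational $\theta>0$ with $\theta(1+S)\le0.01$.

A \emph{gate state} $v$ has two input gate states $u,u'$, a threshold $\tau\in(0,1)$, and two actions. \emph{Stop} costs $0$ and ends the process. \emph{Go} costs $-D(k)/\gamma-\theta\tau$. With probability $1/2$ it enters a chain that charges $2/\gamma$ exactly $k$ days later, charges nothing else, and ends. It moves to $u$ and to $u'$ with probability $\theta/2$ each, and otherwise the process ends. From any gate state, the expected sum of absolute costs is at most $S$.

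Let $g_v$ be the probability of Go at $v$. The two charges involving $\gamma$ are together worth $0$ to the self who chooses Go, and worth $1$ to the self of the day before. So being at $u$ tomorrow is valued today at $g_u$, up to an error of $\theta(1+S)\le0.01$. Writing $\bar g=(g_u+g_{u'})/2$, the value of Go at $v$ is within $0.01\,\theta$ of $\theta(\bar g-\tau)$. In any $(10^{-4}\theta)$-equilibrium, therefore,
\[
\bar g\ge\tau+0.1\ \Longrightarrow\ g_v\le0.01,\qquad\qquad \bar g\le\tau-0.1\ \Longrightarrow\ g_v\ge0.99 .
\]

Decode $g_v\le0.01$ as $0$, $g_v\ge0.99$ as $1$, and other values as $\bot$. A gate state with $\tau=1/4$ is a NOR gate. For PURIFY, take two gate states with both inputs equal to $u$ and thresholds $1/4$ and $3/4$, and negate each by a NOR gate. Both results copy a Boolean input. The first is Boolean if $g_u\ge1/2$, and the second if $g_u\le1/2$. This is a reduction from Theorem~\ref{thm:pc}.

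The construction uses a fixed finite set of costs, and the expected number of steps is bounded by a constant. We can thus round the costs to rationals and scale them into $[-1,1]$, losing only a constant factor in $\eps$.
\end{proof}

\section{Conclusions and Open problems}

One pricing curve describes both the value and the difficulty of anticipating one's own present bias. Its height gives the procrastination ratio. The variation of its slope gives the exact discount factor beyond which correct forecasts become hard to find. Beyond that point, a general polynomial-time method for solving or learning such models would solve all of PPAD, so efficient methods must use the structure of the particular task. We close with three questions.

\begin{enumerate}
\item Our results concern worst-case task graphs. Is the one-dimensional savings problem with concave utility also hard?
\item For fixed $\F$ and $\delta$ above the threshold, what is the largest $\eps$ for which planning is hard? Our compactness argument does not estimate it.
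\item Our plans depend only on the current node and, under a deadline, on the date. How much memory of her own past does an agent need before approximate equilibria become easy to find?
\end{enumerate}

\end{document}
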